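# Random Cayley graphs of finite simple groups are graphical regular representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k\ge3$. We prove that almost all $k$-valent Cayley graphs of a large finite nonabelian simple group $G$ are graphical regular representations (GRRs), unless $k=3$ and $G$ is $\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$. For these two families the limiting proportion is $1/4$ or $1/2$. Thus a conjecture of Spiga fails for exactly two families and holds for all others. We deduce that every sufficiently large nonabelian simple group has a GRR of every valency from $3$ to $|G|-4$. This proves a conjecture of Xia, uniformly in the valency.

## 1. Introduction

Throughout, $G$ is a finite nonabelian simple group. A *connection set* is an inverse-closed subset $S\subseteq G\setminus\{1\}$. The graph $\mathrm{Cay}(G,S)$ joins $g$ to $sg$ for $g\in G$ and $s\in S$. It is a *GRR* if its only automorphisms are the right translations. We say that $S$ has *type* $(a,b)$ if it consists of $a$ involutions and $b$ pairs $\{x,x^{-1}\}$ of non-involutions. We write $\mathrm{PSL}^+=\mathrm{PSL}$ and $\mathrm{PSL}^-=\mathrm{PSU}$.

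### Previous results

Xia [X1] considered classical groups of sufficiently large dimension and an element $x$ whose order is a suitable primitive prime divisor. He proved that, for a random involution $y$, the set $\{x,x^{-1},y\}$ gives a GRR with probability tending to $1$.

Xia, Zheng and Zhou [XZZ] extended this to several families of small dimension in characteristic $2$. Together with earlier work, including [FLWX, LL, LXZZ, Sp], this showed that all but finitely many $G$ have a cubic GRR.

For $k\ge5$, Xia [X2] constructed $k$-valent GRRs of large alternating groups and of large groups of Lie type of rank at least $\max\{9,(3k-6)/2\}$. His method does not cover $k=4$.

Without a restriction on the valency, almost all Cayley graphs of $G$ are GRRs [XZ], but this gives no information about bounded valency. For $A_n$, Chen and Tang [CT] proved that almost all generating sets of type $(1,1)$ are preserved by no nontrivial *group* automorphism.

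To my knowledge, the following two conjectures have remained open.

* **Spiga** [Sp, Conjecture 1.4]. The proportion of cubic Cayley graphs of $G$ that are GRRs tends to $1$ as $|G|\to\infty$.
* **Xia** [X2]. For each $k\ge3$, all but finitely many $G$ have a $k$-valent GRR.

### New results

Call $(G,a,b)$ *exceptional* if

* $(a,b)=(1,1)$ and $G$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PSL}_3^\pm(q)$, or
* $(a,b)=(0,2)$ and $G=\mathrm{PSL}_2(q)$.

**Theorem 1.** *Fix $a,b\ge0$ with $a+2b\ge3$, and let $S$ be a uniformly random connection set of type $(a,b)$. As $|G|\to\infty$ with $(G,a,b)$ not exceptional, the probability that $\mathrm{Cay}(G,S)$ is a GRR tends to $1$. In the exceptional cases it is never a GRR.*

The last sentence is known (see [BC, XZZ]), and we include a short proof.

**Theorem 2.** *Fix $k\ge3$. As $|G|\to\infty$, the proportion of connection sets of size $k$ that give GRRs is $1-o(1)$, unless $k=3$ and $G=\mathrm{PSL}_3^\pm(q)$. In that case it is*
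$$\frac{d}{d+3}+o(1),\qquad d=\gcd(3,q\mp1).$$
*The same holds for the proportion among isomorphism classes of connected $k$-valent Cayley graphs of $G$, with $d/(d+6)$ in place of $d/(d+3)$.*

**Theorem 3.** *There is an absolute constant $N_0$ such that, if $|G|>N_0$, then $G$ has a GRR of valency $k$ if and only if $3\le k\le|G|-4$.*

The probabilistic theorems of [X1, X2, XZZ] fix one generator of special prime order, which bounds the vertex stabilizer. In Theorem 1 all generators are random, and every family of simple groups and every type is covered. The main new ingredient, Proposition 6.1, replaces the bound on the stabilizer. The proofs use the classification of finite simple groups, and we do not compute $N_0$.

## 2. Conventions and quoted results

In Sections 2–7, $k=a+2b\ge3$ is fixed and implied constants may depend on $k$. "Whp" means with probability tending to $1$ as $|G|\to\infty$. By passing to subsequences, it suffices to treat three regimes:

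* alternating groups;
* groups of a fixed Lie type over $\mathbb F_q$, with $q\to\infty$;
* classical groups of dimension $n\to\infty$, with $q$ arbitrary.

Let $I$ be the set of involutions of $G$ and put $\iota=|I|$. Let $\tau$ be the number of solutions of $\alpha^2=1$ in $\mathrm{Aut}\,G$. Choose $y_1,\dots,y_a\in I$ and $x_1,\dots,x_b\in G$ uniformly and independently, and put
$$S=\{y_1,\dots,y_a,x_1^{\pm1},\dots,x_b^{\pm1}\}.$$
By Lemma 4.1 below, whp these $k$ elements are distinct and nontrivial. Conditional on this, $S$ is uniform of type $(a,b)$. So we may work in this model.

We use the following known results.

**(Q1)** Whp $G$ is generated by two random elements, by a random involution and a random element, and by three random involutions [LS1, LS2, LS3]. Hence whp $\langle S\rangle=G$.

**(Q2)** A fixed nontrivial word in a free group, evaluated at random elements of $G$, is whp not $1$ [DPSS].

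**(Q3)** We have $\iota\gg|G|^{1/2}$ [LS2, LS3] and $|\mathrm{Out}\,G|=O(\log|G|)$. Suppose $G$ is of Lie type over $\mathbb F_q$, and the algebraic group has dimension $D$ and $N$ positive roots. Then $\tau=O(q^{D-N})$, and $\mathrm{Aut}\,G$ has $O(q^{D-2N/3})$ elements of order $3$. The exponents are halved for Suzuki and Ree groups [LLS, Proposition 1.3]. Together with elementary counts in $S_n$, this gives, for all $G$:

* $\tau^3=O(|G|^2)$, and $\tau^3=o(|G|^2)$ unless $G=\mathrm{PSL}_2(q)$;
* $\mathrm{Aut}\,G$ has $o(|G|)$ elements of order $3$.

**(Q4)** For a finite group $C$, let $\mathrm{cp}(C)$ be its number of conjugacy classes divided by $|C|$. By the Frobenius–Schur formula and Cauchy–Schwarz, each element of $C$ has at most $|C|\,\mathrm{cp}(C)^{1/2}$ square roots. If $L$ is a section of $C$, then $\mathrm{cp}(C)\le\mathrm{cp}(L)$ [Ga]. A simple group of Lie type of untwisted rank $r$ over $\mathbb F_q$ has at most $(6q)^r$ classes [LP], and $A_n$ has at most $2^n$. In particular $\mathrm{cp}(G)\to0$.

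**(Q5)** For $G$ of Lie type, the least degree of a nontrivial representation in non-defining characteristic, divided by $\log|G|$, tends to infinity [LaS]. Hence so does the least index of a proper subgroup divided by $\log|G|$. For large $n$, nontrivial representations of $A_n$ over any field have degree at least $n-2$, and the only proper subgroups of index less than $\binom n2$ are the point stabilizers. See [KL, Chapter 5].

**(Q6)** Let $X$ be a nonabelian simple primitive group on $\Omega$, with $X\ne\mathrm{Alt}(\Omega)$, and let $H$ be a regular subgroup. By [LPS, Theorem 1.1 and its tables], apart from finitely many examples one of the following holds:

* $X=\mathrm{PSL}_m(q)$, with parabolic or dihedral point stabilizer;
* $X=A_m$ acting on $2$-subsets;
* $X=A_m$ and $H$ contains $A_{m-3}$.

We also use the standard lists of classes and centralizers of involutory automorphisms: [GLS, Table 4.5.1 and §4.9], [AS] and [BG, Chapter 3].

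## 3. Counting involutions

For an involution $\alpha\in\mathrm{Aut}\,G$, let $\tau_\alpha$ be the number of solutions of $\beta^2=1$ in the coset $G\alpha$. Put
$$f(\alpha)=\frac{|I\cap C_G(\alpha)|}{\iota},\qquad \rho(\alpha)=\frac{\max\{\iota,\tau_\alpha\}}{|G|}.$$
Since $x^\alpha=x^{-1}$ if and only if $(x\alpha)^2=1$, a random $x\in G$ is inverted by $\alpha$ with probability at most $\rho(\alpha)$. By (Q3),
$$1/\iota\ll\rho(\alpha)\le\tau/|G|. \tag{1}$$
Sums over $\alpha$ run over the involutions of $\mathrm{Aut}\,G$.

**Lemma 3.1.**

1. *The involutions of $\mathrm{Aut}\,G$ form $O(\log|G|)$ classes under $G$.*
2. *If $G=\mathrm{PSL}_2(q)$, then $\iota\asymp\tau\asymp q^2$ and $f(\alpha)=O(q^{-1})$. If $G=\mathrm{PSL}_3^\pm(q)$, then $\iota\sim q^4$, $\tau=O(q^5)$ and $f(\alpha)=O(q^{-2})$.*
3. *For all other $G$, we have $\sum_\alpha f(\alpha)\rho(\alpha)=o(1)$.*

*In particular, $\sum_\alpha f(\alpha)=o(\iota)$ for all $G$.*

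*Proof.* In the three regimes there are respectively $O(n)$, $O(1)$ and $O(n^2)$ classes. This gives part 1.

For $\mathrm{PSL}_2(q)$, the group $C_G(\alpha)$ has order $O(q)$ or lies in $\mathrm{PGL}_2(q^{1/2})$. So it has $O(q)$ involutions. For $\mathrm{PSL}_3^\pm(q)$, it is of type $\mathrm{GL}_2^\pm(q)$, $\mathrm{PGL}_2(q)$ or $\mathrm{PGL}_3^\pm(q^{1/2})$, or $q$ is even and it is an odd-order extension of a Sylow $2$-subgroup of $G$. Each of these has $O(q^2)$ involutions. Also $\mathrm{PSL}_3^\pm(q)$ has one class of involutions, of size $(1+o(1))q^4$. This gives part 2.

For part 3, let $\theta(\alpha)$ be the proportion of involutions in $C_G(\alpha)$, and put $\lambda(\alpha)=\max\{1,\tau_\alpha/\iota\}$. The $G$-class of $\alpha$ contributes exactly $\lambda(\alpha)\theta(\alpha)$ to the sum. By (Q4), $\theta(\alpha)\le\mathrm{cp}(L)^{1/2}$ for every section $L$ of $C_G(\alpha)$.

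*Alternating groups.* Here $\lambda\le e^{O(n)}$ by (Q3) and (Q4). The centralizer involves $A_m$ with $m\ge n/3$, so $\theta\le e^{-cn\log n}$ for some $c>0$.

*Classical groups with $n\to\infty$.* Here $\lambda\le q^{O(n)}$ by (Q3). The centralizer involves a simple classical group of dimension at least $n/4$ over a field of size at least $q^{1/2}$. So $\theta\le q^{-cn^2}$.

In both regimes the sum over all classes tends to $0$.

*Fixed Lie type.* First, $\theta=o(1)$ for every $\alpha$. Indeed, $C_G(\alpha)$ involves $\mathrm{PSL}_2(q')$ or $\mathrm{Sz}(q')$ with $q'\ge q^{1/2}$, except for the involutions of $\mathrm{Sz}(q)$ and the class $c_2$ of $\mathrm{Sp}_4(q)$ with $q$ even. In these two cases the centralizer is a Sylow $2$-subgroup. It has respectively order $q^2$ with $q-1$ involutions, and order $q^4$ with fewer than $2q^3$ involutions.

Next, the class sizes show that $\tau=O(\iota)$ except in the following three families.

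| $G$ | order of magnitude of $\iota$ | $\tau/\iota$ |
|---|---|---|
| $\mathrm{PSL}_n^\pm(q)$, $n\ge4$ | $q^{\lfloor n^2/2\rfloor}$ | $O(q^t)$, where $t=\lceil n/2\rceil-1$ |
| $\mathrm{P\Omega}_{2m}^\pm(q)$, $m\ge5$ odd | $q^{m^2-1}$ | $O(q)$ |
| $E_6^\pm(q)$ | $q^{40}$ | $O(q^2)$ |

In these families there are $O(\iota)$ inner-diagonal involutions and $O(|G|^{1/2})$ field and graph-field involutions. Thus $\lambda(\alpha)=O(1)$ unless $\alpha$ is a graph automorphism of a group in the table. For such $\alpha$ we have the following.

* In the last two rows, $C_G(\alpha)$ involves $\mathrm{PSp}_4(q)$, so $\theta=O(q^{-4})$.
* In the first row with $n\ge5$, it involves $B_t(q)$ or $C_t(q)$. So $\theta=O(q^{-t^2})$, and $t\ge2$.
* For $n=4$ we have $t=1$. The centralizer involves $\mathrm{PSp}_4(q)$, $\mathrm{PSL}_2(q)^2$, $\mathrm{PSL}_2(q^2)$, or, with $q$ even, $\mathbb F_q^2\rtimes\mathrm{SL}_2(q)$. The last group has $2q+1$ classes. So $\theta=O(q^{-2})$.

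In every case $\lambda\theta=o(1)$, proving part 3. The final assertion follows from parts 2 and 3 and (1). ∎

## 4. Short cycles and group automorphisms

**Lemma 4.1.** *Whp the $k$ listed elements of $S$ are distinct and nontrivial, and $\mathrm{Cay}(G,S)$ has girth at least $5$.*

*Proof.* Let $w$ be a cyclically reduced word of length between $1$ and $4$ in the free product of $a$ copies of $C_2$ and $b$ copies of $\mathbb Z$. It suffices to show that whp $w\ne1$ in $G$.

If some generator occurs exactly once, then $\Pr(w=1)\le1/\iota$. If only the $x_j$ occur, use (Q2). Otherwise, up to rotation, $w$ is $yy'yy'$ or $yxyx^{\pm1}$, where $y,y'$ are among the $y_i$ and $x$ is among the $x_j^{\pm1}$.

The first word is trivial with probability at most $\iota^{-1}\sum_\alpha f(\alpha)=o(1)$. If the second is trivial, then $\langle x,y\rangle$ is solvable, which has probability $o(1)$ by (Q1). ∎

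Write $\mathrm{Aut}(G,S)$ for the stabilizer of $S$ in $\mathrm{Aut}\,G$. The next count extends those in [LL, X1].

**Lemma 4.2.** *If $(G,a,b)$ is not exceptional, then whp $\mathrm{Aut}(G,S)=1$.*

*Proof.* We may assume that $S$ has type $(a,b)$ and generates $G$. An element $\alpha\in\mathrm{Aut}(G,S)$ of prime order $r$ induces a permutation of order $r$ on the $k$ listed elements. We treat each of the boundedly many permutations separately, by a union bound over $\alpha$.

If $r$ is odd, then $\alpha$ and one generator determine $r-1$ other generators. For a given $\alpha$ this has probability at most $\iota^{1-r}$. By (Q3) the sum over $\alpha$ is $o(1)$, both for $r=3$ and for $r\ge5$.

Let $r=2$. If two different pairs $\{x_j^{\pm1}\}$ are interchanged, the total probability is at most $\tau/|G|=o(1)$. Otherwise $\alpha$ interchanges $u$ pairs of the $y_i$, inverts $w$ of the $x_j$, and fixes the other generators, where $u+w\ge1$. The total probability is at most
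$$\Sigma=\sum_\alpha\iota^{-u}\rho(\alpha)^w f(\alpha)^{a-2u}\,|\alpha^G|^{-(b-w)}.$$
If $w<b$, then (1) and Lemma 3.1 give $\Sigma\ll\tau\log|G|/|G|=o(1)$. So let $w=b$.

For $\mathrm{PSL}_2(q)$, Lemma 3.1 gives $\Sigma\ll q^{2-a-b}$. For $\mathrm{PSL}_3^\pm(q)$ it gives $\Sigma\ll q^{5-2a-3b}$. These exponents are negative in all non-exceptional cases.

For the other groups, if $u+w\ge2$ then $\Sigma\ll\tau^3/|G|^2=o(1)$. If $u+w=1$, then $a-2u=k-2\ge1$, so $\Sigma\ll\sum_\alpha f(\alpha)\rho(\alpha)=o(1)$. ∎

## 5. Reduction to unipotent subgroups

We pass to a minimal overgroup of $G$ in the automorphism group of the graph. This is a standard approach; compare [FPW].

**Lemma 5.1.** *Let $|G|$ be sufficiently large in terms of $k$. Suppose that $\Gamma=\mathrm{Cay}(G,S)$ is connected, $k$-valent and has no $4$-cycles. Suppose also that $\mathrm{Aut}(G,S)=1$ and that $\Gamma$ is not a GRR. Then one of the following holds.*

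* **(A)** *$G=A_n$, and some regular subgroup $H\le S_{n+1}$ satisfies $|H:H\cap H^s|\le k$ for all $s\in S$.*
* **(B)** *$G=A_n$ with $n$ a power of $2$, and some Sylow $2$-subgroup $K$ of $G$ satisfies $|K:K\cap K^s|\le k$ for all $s\in S$.*
* **(C)** *$G$ is of Lie type in characteristic $p$, and some nontrivial $p$-subgroup $K$ satisfies $SK=KS$. Moreover, $|G|$ is bounded in terms of $k$ and the rank of $G$.*

*Proof.* Choose $X\le\mathrm{Aut}\,\Gamma$ containing $G$ as a maximal subgroup. Let $H$ be the stabilizer in $X$ of the vertex $1$. Then $X=GH$ and $G\cap H=1$, and $H$ is core-free. By connectivity, every prime divisor of $|H|$ is at most $k$.

The normalizer of $G$ in $\mathrm{Aut}\,\Gamma$ is $G\rtimes\mathrm{Aut}(G,S)=G$ [Go]. So $G$ is also core-free in $X$. Since $H$ permutes the neighbours of $1$, and $H^w$ is the stabilizer of the vertex $w$,
$$SH=HS,\qquad |H:H\cap H^w|\le k^\ell\quad(w\in S^\ell). \tag{2}$$

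We record one observation.

$(*)$ *For $s\in S$, no $g\in H\setminus H^s$ commutes with any $h\in H^s\setminus H$.*

Otherwise the images of the edge $\{1,s\}$ under $1,g,gh,h$ would form a $4$-cycle.

Let $N$ be a minimal normal subgroup of $X$. Then $X=NG$. Since $G$ is simple, either $N=X$ or $N\cap G=1$. In the latter case $|N|=|H|$.

*Case 1: $N=X$.* Then $X$ is simple and acts primitively on the cosets of $G$, with $H$ regular. In the first two families of (Q6), the point stabilizer is not nonabelian simple. In the third, $m$ is bounded in terms of $k$. Since $G$ is large, $X$ is the full alternating group on the cosets, and (A) holds.

*Case 2: $N\cap G=1$ and $N=T_1\times\dots\times T_m$, with the $T_i$ nonabelian simple.* The group $G$ permutes the factors transitively. All primes dividing $|T_1|$ are at most $k$, so $|T_1|$ is bounded, by the classification.

Suppose $H$ contains some factor. It does not contain them all, so the set of factors it contains is not $G$-invariant. Hence, for some $s\in S$, the groups $H$ and $H^s$ contain different sets of factors, and these sets have equal size. This contradicts $(*)$.

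So $H$ contains no factor, and $N$ is faithful on its orbit $\Delta$ containing $1$. Take a minimal product of factors that is transitive on $\Delta$. Each of its factors in turn at least doubles the orbit length, so it has at most $\log_2|\Delta|$ factors. The product of the remaining factors centralizes a transitive group, so it is semiregular on $\Delta$. Therefore $m\le2\log_2|G|$.

By (Q5), either $N_G(T_1)=G$, or $G=A_n$ and $N_G(T_1)=A_{n-1}$. In both cases $N_G(T_1)$ is a large simple group, so it centralizes $T_1$. The $G$-conjugates of a subgroup of prime order in $T_1$ then generate a proper nontrivial $G$-invariant subgroup of $N$. This contradicts the maximality of $G$.

*Case 3: $N$ is an elementary abelian $p$-group.* If $N\cap H\ne1$, then $G$ does not normalize $N\cap H$, because $H$ is core-free. So $N\cap H\ne N\cap H^s$ for some $s\in S$. These two groups have equal order, contradicting $(*)$. Thus $N\cap H=1$.

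The projection $X=N\rtimes G\to G$ therefore maps $H$ isomorphically onto a $p$-subgroup $K$ of order $|N|$. Both statements in (2) hold with $K$ in place of $H$. Also $G$ acts faithfully on $N$, since it is not normal in $X$.

If $G=A_n$, then $p^{n-2}$ divides $n!/2$ by (Q5). Legendre's formula forces $p=2$, $n$ a power of $2$, and $K$ a Sylow subgroup. This is (B).

If $G$ is of Lie type, then $|N|\le|G|$ and (Q5) force $p$ to be the defining characteristic. Take a nontrivial irreducible $\overline{\mathbb F}_pG$-module $W$ whose dimension $D$ is bounded in terms of the rank. A nontrivial composition factor of the adjoint module will do. Put
$$K_0=K,\qquad K_{r+1}=K_r\cap\bigcap_{s\in S}K_r^s.$$
The fixed spaces $W_r$ of the $K_r$ are nonzero, and $W_{r+1}\supseteq W_r+\sum_sW_rs$. By irreducibility they increase strictly until they equal $W$. Hence $K_D=1$. By (2), $|N|=|K:K_D|$ is bounded in terms of $k$ and $D$. Since $G\le\mathrm{Aut}\,N$, so is $|G|$. This is (C). ∎

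**Lemma 5.2.** *For $G=A_n$, whp neither (A) nor (B) holds.*

*Proof.* There are $\iota^a|G|^b\gg|G|^{3/2}$ tuples of generators. We show that at most $|G|^{1+o(1)}$ satisfy (A) or (B).

There are $\exp O(\log^3n)$ groups of order $n+1$ up to isomorphism [Py]. So there are at most $|G|^{1+o(1)}$ regular subgroups $H\le S_{n+1}$. Fix $H$. If $s$ is as in (A), then $H_0=H\cap H^{s^{-1}}$ has at most $k$ orbits and is generated by at most $\log_2(n+1)$ elements. The permutation $s$ is determined by these generators, their $s$-conjugates in $H$, and the image of one point from each $H_0$-orbit. This leaves $\exp O(\log^2n)=|G|^{o(1)}$ choices for each $s$.

In (B) there are at most $|G|$ choices of $K$. Fix $K$ and an element $g\in K$ with two cycles of length $n/2$. If $s$ is as in (B), then $(g^j)^s\in K$ for some $1\le j\le k$. Since $g^j$ has at most $2k$ cycles, there are at most $k2^nn^{2k}=|G|^{o(1)}$ choices for each $s$. ∎

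## 6. Classical groups of large dimension

**Proposition 6.1.** *Let $G$ be a classical group of dimension $n$ over $\mathbb F_q$, in characteristic $p$. With probability tending to $1$ as $n\to\infty$, uniformly in $q$, no nontrivial $p$-subgroup $K$ satisfies $SK=KS$.*

We avoid a union bound over subgroups. Such a $K$ fixes a vector and a covector, and it permutes their images under words in $S$, up to scalars. This forces about $n^{3/2}$ equations between pairings of those images. The system of equations can be specified in only $q^{O(n)}$ ways.

### Notation

Write $G=\hat G/Z(\hat G)$, where $\hat G$ is $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ acting on $V=\mathbb F^n$. In odd-dimensional orthogonal groups we take $q$ odd. Put $Q=|\mathbb F|$.

Let $V'=V^*$ in the linear case and $V'=V$ otherwise. There is a nondegenerate invariant pairing $(\ ,\ ):V\times V'\to\mathbb F$, linear in the first variable. We write $\hat G_{(U,U')}$ for the pointwise stabilizer of subspaces $U\le V$ and $U'\le V'$. Throughout, $n$ is large.

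Lift the generators: take $x_j$ uniform in $\hat G$, and $y_i$ uniform among the preimages of involutions. Call the $k$ symbols $y_i,x_j^{\pm1}$ *letters*. Let $\bar s$ denote the inverse letter of $s$, with $\bar y_i=y_i$. The matrix $s\bar s$ is scalar.

**Lemma 6.2.** *Let $U\le V$ and $U'\le V'$ have dimension at most $n/10$, with $U'=U$ if $V'=V$. For $u\in V\setminus U$, the orbit of $u$ under $\hat G_{(U,U')}$ is a subset of $u+U'^\perp$ of density at least $Q^{-3}$.*

*Proof.* Containment is clear. In the linear case, let $u'\in u+U'^\perp$ lie outside $U+\langle u\rangle$. Choose a functional $\phi$ vanishing on $U$ with $\phi(u)=\phi(u')=1$. The transvection $z\mapsto z+\phi(z)(u'-u)$ lies in $\hat G_{(U,U')}$ and maps $u$ to $u'$. This gives the bound.

In the other cases, Witt's lemma gives an isometry fixing $U$ pointwise and taking $u$ to any vector of $(u+U^\perp)\setminus U$ of the same norm. Here the norm is the value of the quadratic or hermitian form, and is zero in the symplectic case. The space $(U+\langle u\rangle)^\perp$ contains an orthogonal sum of two hyperbolic planes. Composing with an isometry supported there, we may take our isometry in $\hat G$.

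Finally, $U^\perp$ contains a hyperbolic plane, and each coset of this plane contains a vector of the required norm. So the orbit has size at least $Q^{-2}|U^\perp|-|U|\ge Q^{-3}|U^\perp|$. ∎

### Growth from an arbitrary vector

For a vector $v$, let $V_r(v)$ be the span of the vectors $vw$, where $w$ is a word of length at most $r$. Put $A=\lfloor n^{3/4}\rfloor$. Call $r$ *good for $v$* if $Y=V_r(v)$ satisfies $\dim Y\le n^{0.9}$ and
$$\dim\frac{Y+Ys'+Ys}{Y+Ys'}\ge2A\qquad\text{for all distinct letters }s,s'.$$

**Lemma 6.3.** *There is $C=C(k)$ such that whp every nonzero vector of $V$ or $V'$ has a good $r\le C\log n$.*

*Proof.* We treat $V$; the proof for $V^*$ is the same. We reveal the generators one vector at a time, as in [EJ].

At most $Q^{1+n^2/10}$ matrices have an eigenspace of dimension at least $19n/20$, whereas $\iota\ge Q^{n^2/5}$. So whp no $y_i$ has such an eigenspace. Condition on the $\hat G$-classes of the $y_i$, and assume they have this property. The scalars $s\bar s$ are now fixed.

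Fix $v\ne0$ and write $V_r=V_r(v)$, with $V_{-1}=0$. For $r\ge1$ put
$$D_r(s)=V_{r-2}+V_{r-2}\bar s,\qquad m_r(s)=\dim V_{r-1}/D_r(s).$$
Since $D_r(s)s\le V_{r-1}$, we have $\dim V_r/V_{r-1}\le\sum_sm_r(s)$. Call stage $r$ *free* if equality holds.

*Step 1. Conditional on the restrictions of all letters to $V_{r-2}$, if $\dim V_{r-1}\le n^{0.9}$, then stage $r$ is non-free with probability at most $Q^{-n/30}$.*

The conditioning determines $V_{r-1}$ and amounts to prescribing each $s$ on $D_r(s)$. For each letter $s$, choose a basis of $V_{r-1}$ modulo $D_r(s)$. Reveal the images $us$ of these basis vectors one at a time. Let $W$ be the span of $V_{r-1}$ and the images already revealed, so $\dim W=o(n)$. Stop at the first *failure*, meaning $us\in W$. If there is no failure, the stage is free.

When $us$ is about to be revealed, $s$ is uniform in $\hat G$, or in its conjugacy class, subject to its restriction to a subspace $D\le W$. This $D$ is spanned by $D_r(s)$, the earlier basis vectors for $s$, and the earlier images under $\bar s$. Those images are independent modulo $V_{r-1}$, so $u\notin D$. We now apply Lemma 6.2, taking $U'=0$ in the linear case.

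If $s=x_j^{\pm1}$, then $us$ is uniform on an orbit of the pointwise stabilizer of $Ds$, and this orbit lies outside $Ds$. It has size $Q^{n-o(n)}$. So the failure probability is at most $Q^{-n+o(n)}$.

If $s=y_i$, then $Ds=D$, and the conditional law of $s$ is invariant under conjugation by the pointwise stabilizer of $D$. Thus $\Pr(u's\in D+\langle u'\rangle)$ is the same for all $Q^{n-o(n)}$ vectors $u'$ in the orbit of $u$. For each value of $s$, at most $Q^{1+\dim D+19n/20}$ vectors $u'$ satisfy $u's\in D+\langle u'\rangle$. Averaging gives
$$\Pr(us\in D+\langle u\rangle)\le Q^{-n/20+o(n)}.$$
The law of $us$ is also invariant under the pointwise stabilizer of $D+\langle u\rangle$. Its orbits outside that subspace have size $Q^{n-o(n)}$. Hence the total failure probability is at most $Q^{-n/20+o(n)}$.

Summing over the at most $n$ revealed images proves Step 1.

Stages after the $V_r$ have stabilized are free. So a union bound over $v$ and over sets of $31$ stages shows that, with probability at least $1-Q^nn^{31}Q^{-31n/30}=1-o(1)$, every $v\ne0$ has at most $30$ non-free stages with $\dim V_{r-1}\le n^{0.9}$. By (Q1), whp the letters also act irreducibly. Assume both properties.

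*Step 2. Every $v\ne0$ has a good $r=O(\log n)$.*

Let $M_r$ and $\mu_r$ be the maximum and minimum of $m_r(s)$ over the letters. We have $M_1=1$ and
$$M_{r+1}\le\dim V_r/V_{r-1}\le kM_r.$$
If stage $r$ is free, then $V_r/V_{r-1}$ is the direct sum of the images of the spaces $V_{r-1}t$, which have dimensions $m_r(t)$. Hence
$$m_{r+1}(s)=\sum_{t\ne\bar s}m_r(t).$$
As $k\ge3$, a free stage $r$ gives $\mu_{r+1}\ge2\mu_r$. Two free stages $r,r+1$ give $\mu_{r+2}\ge M_r$.

Let $R$ be least with $\dim V_R>n^{0.9}$. By irreducibility, $R$ exists and $M_r\ge1$ for $r\le R$. So a run of free stages in $[1,R]$ has length at most $\log_2n+2$. Therefore $R=O(\log n)$, and some $r\le R$ has $M_r\ge n^{0.8}$.

Since $M_r\le k^{r-1}$, we have $r>93$. Among the $93$ stages preceding $r$ there are three consecutive free stages $\ell-2,\ell-1,\ell$. Then
$$\mu_\ell\ge M_{\ell-2}\ge k^{-93}n^{0.8}\ge2A.$$
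Stage $\ell$ is free and $\ell<R$, so $\ell-1$ is good. ∎

### Proof of Proposition 6.1

Assume that $S$ has size $k$, that it generates $G$, and that the conclusion of Lemma 6.3 holds. Suppose that $SK=KS$ for a $p$-subgroup $K\ne1$.

*A system of equations.* Since $K$ is not normal in $G$, there are $g\in K$ and distinct letters $s,s'$ with $sg\in Ks'$. As $k\ge3$, we may choose a letter $t\notin\{s,s'\}$. Choose $t'$ with $tg\in Kt'$.

Lift $K$ to a $p$-subgroup of $\hat G$. It fixes nonzero vectors $v\in V$ and $v'\in V'$. Choose good $r,r'\le C\log n$ for them. If $V'=V$, take $v'=v$ and $r'=r$. Put
$$Y=V_r(v),\quad Y'=V_{r'}(v'),\quad U=Y+Ys',\quad U'=Y'+Y's'.$$
There are words $a_1,\dots,a_A$ of length at most $r$, and $b_1,\dots,b_{2A}$ of length at most $r'$, such that:

**(E1)** $\dim Y,\dim Y'\le n^{0.9}$, the vectors $u_i=va_is$ are independent modulo $U$, and the vectors $\phi_j=v'b_jt$ are independent modulo $U'$.

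Using $SK=KS$, move $g$ to the left through the word $a_is$, one letter at a time. Since $K$ fixes $v$, this shows that $u_ig$ is a scalar multiple of $va_i's'$, for some word $a_i'$ of length at most $r$. Likewise $\phi_jg$ is a scalar multiple of $v'b_j't'$, for some word $b_j'$ of length at most $r'$. Since $g$ preserves the pairing, there are scalars $\xi_i,\eta_j$ such that:

**(E2)** $(va_is,\ v'b_jt)=\xi_i\eta_j\,(va_i's',\ v'b_j't')$ for all $i,j$.

The data here are $v,v',r,r'$, four letters, $6A$ words and $3A$ scalars. They can be chosen in at most $Q^{2n+O(A\log n)}\le Q^{3n}$ ways. Since $A^2\sim n^{3/2}$, it suffices to prove that, for fixed data,
$$\Pr(\text{E1 and E2})\le Q^{-A(A-3)}. \tag{3}$$

*Resampling one generator.* Given a tuple $\omega$ of lifted generators, put $P=\hat G_{(U,U')}$. For $\gamma\in P$, define $\omega^\gamma$ by changing only the generator underlying $s$:

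* if $s$ is some $x_j^{\pm1}$, replace $s$ by $s\gamma$, and hence $\bar s$ by $\gamma^{-1}\bar s$;
* if $s$ is some $y_i$, replace $s$ by $\gamma^{-1}s\gamma$.

For $z\in Y$ or $z\in Y'$, this changes $zs$ to $zs\gamma$. It leaves the image of $z$ under every other letter unchanged.

By induction on length, the vectors $vw$ with $|w|\le r$ and $v'w$ with $|w|\le r'$ are unchanged. Hence $Y,Y',U,U'$ and $P$ are unchanged. The sets $\{\omega^\gamma:\gamma\in P\}$ therefore partition the sample space, and a uniform $\gamma$ gives a uniform point of the part.

Consider a part containing a tuple $\omega$ that satisfies (E1) and (E2). The right side of (E2) is constant on this part. Indeed, $va_i's'\in U$ is unchanged. The vector $v'b_j't'$ is either unchanged or multiplied by $\gamma$, and this does not affect its pairings with $U$. On the left side, $u_i$ becomes $u_i\gamma$, while $\phi_j$ is unchanged because $t\ne s$. So $\omega^\gamma$ can satisfy (E2) only if
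$$(u_i\gamma,\phi_j)=(u_i,\phi_j)\qquad\text{for all }i,j. \tag{4}$$

Reveal $u_1\gamma,\dots,u_A\gamma$ in order. Put $U_i=U+\langle u_1\gamma,\dots,u_{i-1}\gamma\rangle$. Put $U_i'=U_i$ if $V'=V$, and $U_i'=U'$ otherwise. Given the earlier images, $u_i\gamma$ is uniform on an orbit of $\hat G_{(U_i,U_i')}$, and this orbit lies outside $U_i$.

The $2A$ vectors $\phi_j$ span a space of dimension at least $A$ modulo $U_i'$. So the equations (4) for this $i$ hold on at most a fraction $Q^{-A}$ of any coset of $U_i'^\perp$. By Lemma 6.2, their conditional probability is at most $Q^{3-A}$. Multiplying over $i$ proves (3). ∎

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Suppose that $(G,a,b)$ is not exceptional. By (Q1) and Lemmas 4.1 and 4.2, whp the graph is connected, has no $4$-cycles, and has $\mathrm{Aut}(G,S)=1$. If it is not a GRR, then (A), (B) or (C) of Lemma 5.1 holds.

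Cases (A) and (B) have probability $o(1)$ by Lemma 5.2. Case (C) is impossible for large groups of a fixed Lie type. For classical groups of growing dimension it has probability $o(1)$ by Proposition 6.1.

Now let $(G,a,b)$ be exceptional. A disconnected Cayley graph of $G$ is not a GRR, so let $S=\{x^{\pm1},y^{\pm1}\}$ generate $G$. Here $x^2\ne1$, and $y$ is an involution if the dimension $n$ is $3$. Lift $x,y$ to $\mathrm{GL}_n(\overline{\mathbb F}_q)$, where $n\in\{2,3\}$. For some scalar $\lambda$, the matrix $y-\lambda$ has rank one. Let $v$ span its image.

The span of the vectors $vx^m$ is invariant under $x$ and $y$. By irreducibility, $v,vx,\dots,vx^{n-1}$ is a basis. In this basis, $x$ and $y$ are determined by $\lambda$, the characteristic polynomial of $x$, and the traces of $x^m(y-\lambda)$. The transposed pair has the same invariants, so it is conjugate to $(x,y)$.

Hence the inverse-transpose map, composed with a conjugation, inverts both $x$ and $y$. It induces a nontrivial element of $\mathrm{Aut}(G,S)$, so the graph is not a GRR. ∎

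*Proof of Theorem 2.* The number of connection sets of type $(a,b)$ is
$$(1+o(1))\frac{\iota^a|G|^b}{a!\,b!\,2^b}.$$
If no type of size $k$ is exceptional for $G$, apply Theorem 1. For $\mathrm{PSL}_2(q)$ we have $\iota^2/|G|\to\infty$, so almost all sets have the non-exceptional type $(k,0)$.

For $G=\mathrm{PSL}_3^\pm(q)$ and $k=3$, we have $\iota\sim q^4$ and $|G|\sim q^8/d$. There are asymptotically $q^{12}/6$ sets of type $(3,0)$, almost all giving GRRs. There are asymptotically $q^{12}/(2d)$ sets of type $(1,1)$, none giving GRRs. The proportion is therefore $d/(d+3)+o(1)$.

We turn to isomorphism classes. Suppose $G$ is the only subgroup of $\mathrm{Aut}\,\mathrm{Cay}(G,S)$ isomorphic to $G$. Then any isomorphism $\mathrm{Cay}(G,S)\to\mathrm{Cay}(G,S')$ fixing $1$ normalizes $G$, so it is a group automorphism. Thus each isomorphism class of GRRs comes from exactly $|\mathrm{Aut}\,G|$ connection sets. Every class of connected graphs comes from at least $|\mathrm{Aut}\,G|/k!$ sets, since $\mathrm{Aut}(G,S)$ acts faithfully on $S$. So a proportion $1-o(1)$ carries over to isomorphism classes.

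Finally, every connected cubic Cayley graph of a large $G=\mathrm{PSL}_3^\pm(q)$ has automorphism group $G\rtimes\mathrm{Aut}(G,S)$, by the main theorem of [FLWX]. Since $\mathrm{Aut}(G,S)\le S_3$, the isomorphism classes are the $\mathrm{Aut}\,G$-orbits. Almost all sets of type $(1,1)$ generate $G$, and each generating set of this type has stabilizer of order exactly $2$. The weight of this type therefore doubles, giving $d/(d+6)+o(1)$. ∎

## 8. Proof of Theorem 3

Put $m=|G|$. All $o(\cdot)$ terms in this section are uniform in $k$.

Cayley graphs of $G$ of valency at most $2$ are disconnected, so they are not GRRs. Complementation preserves automorphism groups. It therefore suffices to construct GRRs for $3\le k\le m/2$.

By Theorem 1 and Lemma 4.1, if $m$ is large, then for each $k_0\in\{3,\dots,8\}$ there is a set $S_0$ of $k_0$ involutions giving a triangle-free GRR. We construct $S$ of size $k$ such that $\mathrm{Cay}(G,S_0)$ can be recovered from $\mathrm{Cay}(G,S)$ by counting common neighbours. Then $\mathrm{Cay}(G,S)$ is also a GRR. Marking generators by triangle counts is a familiar device; see [LdS].

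By (Q4), every element of $G$ has $o(m)$ square roots.

**The range $3\le k\le m/200$.** Take $k_0\equiv k\pmod6$. Starting with $S=S_0$, we add six elements at a time while maintaining
$$S\cap SS=S\setminus S_0. \tag{5}$$

Suppose $|S|<k$. Choose $g,h\in G$ uniformly and independently, and put $R=\{g^{\pm1},h^{\pm1},(gh)^{\pm1}\}$. Each of the six expressions is uniform in $G$. So $R$ meets $\{1\}\cup S\cup S_0S$ with probability at most $60k/m\le0.3$.

A product of two of the six expressions that are not formally inverse is either uniform or the square of a uniform element. So with probability $1-o(1)$, no such product lies in $S_0\cup\{1\}$.

Hence some $R$ consists of six new nontrivial elements and satisfies $S_0\cap(RS\cup SR\cup RR)=\emptyset$. Since $R\subseteq RR$, the set $S\cup R$ satisfies (5).

We thus reach $|S|=k$. By (5), the edges lying in no triangle are exactly those of $\mathrm{Cay}(G,S_0)$.

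**The range $m/200<k\le m/2$.** Take $k_0=3$. For each $s\in S_0$, choose $\lfloor m/100\rfloor$ *blocks* of the form $\{g^{\pm1},(sg)^{\pm1}\}$, with all blocks disjoint and avoiding $1$. This can be done greedily, since the excluded set is inverse-closed and has size at most $0.12m+1$. Partition the remaining nonidentity elements into blocks $\{g^{\pm1}\}$.

Include each block in $S$ independently with probability $\pi=k/m$. For $t\ne1$, the vertices $u$ and $tu$ have
$$c(t)=|\{g\in S:tg\in S\}|$$
common neighbours. Let $\nu(t)$ be the number of $g$ such that $g$ and $tg$ lie in the same block. Then
$$\mathbb E\,c(t)=\pi^2(m-2)+\pi(1-\pi)\nu(t).$$

For $t\in S_0$ we have $\nu(t)\ge\lfloor m/100\rfloor$. For $t\notin S_0\cup\{1\}$, each $g$ counted by $\nu(t)$ satisfies
$$tg\in\{gs,\ g^{-1},\ sg^{-1},\ g^{-1}s\}\quad\text{for some }s\in S_0.$$
The first equation has at most $|C_G(s)|=o(m)$ solutions. The others say that $g^2=t^{-1}$, $g^2=t^{-1}s$ or $(tg)^2=ts$, and each has $o(m)$ solutions. So $\nu(t)=o(m)$ uniformly.

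Changing one block changes $c(t)$ by at most $8$ and $|S|$ by at most $4$. By the bounded differences inequality, for some outcome $|S|$ and all the $c(t)$ are within $m^{2/3}$ of their means.

Now add or delete one involution if necessary to correct the parity of $|S|$. Then add or delete $o(m)$ inverse pairs to make $|S|=k$. There are enough pairs because $\iota=o(m)$. Each $c(t)$ changes by $o(m)$. Since $\pi(1-\pi)\ge1/400$, for large $m$ we obtain
$$S_0=\{t\ne1:\ c(t)>\pi^2m+\pi(1-\pi)m/200\}.$$
Every automorphism of $\mathrm{Cay}(G,S)$ therefore preserves $\mathrm{Cay}(G,S_0)$, and so is a right translation. ∎

## References

[AS] M. Aschbacher, G. M. Seitz, Involutions in Chevalley groups over fields of even order, *Nagoya Math. J.* 63 (1976).

[BC] A. Breda d'Azevedo, D. A. Catalano, Strong map-symmetry of SL(3,K) and PSL(3,K) for any finite field K, *J. Algebra Appl.* 20 (2021).

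[BG] T. C. Burness, M. Giudici, *Classical Groups, Derangements and Primes*, Cambridge University Press, 2016.

[CT] J. Chen, Y. X. Tang, Proportion of chiral maps with automorphism group $S_n$ and $A_n$, arXiv:2603.08129.

[DPSS] J. D. Dixon, L. Pyber, Á. Seress, A. Shalev, Residual properties of free groups and probabilistic methods, *J. reine angew. Math.* 556 (2003).

[EJ] S. Eberhard, U. Jezernik, Babai's conjecture for high-rank classical groups with random generators, *Invent. Math.* 227 (2022).

[FLWX] X. G. Fang, C. H. Li, J. Wang, M. Y. Xu, On cubic Cayley graphs of finite simple groups, *Discrete Math.* 244 (2002).

[FPW] X. G. Fang, C. E. Praeger, J. Wang, On the automorphism groups of Cayley graphs of finite simple groups, *J. London Math. Soc.* 66 (2002).

[Ga] P. X. Gallagher, The number of conjugacy classes in a finite group, *Math. Z.* 118 (1970).

[Go] C. D. Godsil, On the full automorphism group of a graph, *Combinatorica* 1 (1981).

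[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[KL] P. Kleidman, M. W. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[LaS] V. Landazuri, G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974).

[LdS] P.-H. Leemann, M. de la Salle, Cayley graphs with few automorphisms, *J. Algebraic Combin.* 53 (2021).

[LL] D. Leemans, M. W. Liebeck, Chiral polyhedra and finite simple groups, *Bull. London Math. Soc.* 49 (2017).

[LLS] R. Lawther, M. W. Liebeck, G. M. Seitz, Fixed point ratios in actions of finite exceptional groups of Lie type, *Pacific J. Math.* 205 (2002).

[LP] M. W. Liebeck, L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, *J. Algebra* 198 (1997).

[LPS] M. W. Liebeck, C. E. Praeger, J. Saxl, Regular subgroups of primitive permutation groups, *Mem. Amer. Math. Soc.* 203 (2010).

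[LS1] M. W. Liebeck, A. Shalev, The probability of generating a finite simple group, *Geom. Dedicata* 56 (1995).

[LS2] M. W. Liebeck, A. Shalev, Classical groups, probabilistic methods, and the (2,3)-generation problem, *Ann. of Math.* 144 (1996).

[LS3] M. W. Liebeck, A. Shalev, Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, *J. Algebra* 184 (1996).

[LXZZ] J. J. Li, B. Xia, X. Q. Zhang, S. Zheng, Cubic graphical regular representations of $\mathrm{PSU}_3(q)$, arXiv:2201.04307.

[Py] L. Pyber, Enumerating finite groups of given order, *Ann. of Math.* 137 (1993).

[Sp] P. Spiga, Cubic graphical regular representations of finite non-abelian simple groups, *Comm. Algebra* 46 (2018).

[X1] B. Xia, On cubic graphical regular representations of finite simple groups, arXiv:1709.09157.

[X2] B. Xia, Graphical regular representations of $(2,p)$-generated groups, arXiv:2304.00541.

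[XZ] B. Xia, S. Zheng, Asymptotic enumeration of graphical regular representations, arXiv:2212.01875.

[XZZ] B. Xia, S. Zheng, S. Zhou, Cubic graphical regular representations of some classical simple groups, arXiv:2201.08021.
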